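\documentclass[12pt]{article}
\usepackage[top=3cm, bottom=3cm, left=2.55cm, right=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spl}{\mathrm{sp}}

\begin{document}
\title{\bf\Large An elementary proof of a MaxCut bound for graphs with sparse neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The surplus of a graph with $m$ edges is the amount by which its largest cut exceeds $m/2$. Deng, Hou, Lin and Zeng used semidefinite programming to bound the surplus from below, in terms of the degrees, whenever each vertex of degree $d$ lies in at most $cd^{2-\epsilon}$ triangles. They also showed by a spectral argument that their bound is tight for $\epsilon\le1/3$. We give a short proof of their theorem which tosses one coin per vertex and uses only second moments. Tightness follows by counting edges in Hamming graphs. This count works for all $\epsilon\le1/2$ and, together with a construction of Alon, answers their question about larger $\epsilon$.

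\medskip
\textbf{2020 Mathematics Subject Classification}: primary 05C35; secondary 05D40

\textbf{Keywords}: MaxCut, surplus, sparse neighborhood, Hamming graph
\end{abstract}

\section{Introduction}\label{SEC:Introduction}
The \emph{MaxCut} problem asks how many edges of a graph $G$ can cross a bipartition of its vertices. Write $\mathrm{mc}(G)$ for the maximum. If $G$ has $m$ edges, then a random bipartition is crossed by $m/2$ of them on average, so the quantity of interest is the \emph{surplus} $\spl(G)=\mathrm{mc}(G)-m/2$. Edwards \cite{E1973} proved that $\spl(G)=\Omega(\sqrt m)$, and cliques show that no more is true in general.

Forbidding triangles forces a much larger surplus. Shearer \cite{She1992} proved that a triangle-free graph with degrees $d_v$ has surplus $\Omega(\sum_v\sqrt{d_v})$, and Alon \cite{A1996} built on this to obtain the sharp bound $\Omega(m^{4/5})$. To treat other forbidden graphs one has to allow some triangles. Let $t_v$ be the number of edges inside the neighborhood of $v$, and call $G$ \emph{$(c,\epsilon)$-sparse} if $t_v\le c\,d_v^{2-\epsilon}$ for all $v$. Alon, Krivelevich and Sudakov \cite{AKS2005} showed that Shearer's bound survives in $(c,1/2)$-sparse graphs when $c$ is small. The following theorem covers all $c$ and $\epsilon$, and adds a second term for dense graphs.

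\begin{theorem}[Deng, Hou, Lin and Zeng \cite{DHLZ}]\label{DHLZ}
For each $c>0$ there are $\delta_1,\delta_2>0$, depending only on $c$, such that for all $\epsilon\in[0,1]$ every $(c,\epsilon)$-sparse graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:DHLZ}
\spl(G)\ge\delta_1\sum_{v\in V(G)}d_v^{\tau}+\frac{\delta_2}{n}\sum_{uv\in E(G)}(d_ud_v)^{\tau},
\qquad\text{where }\tau=\min\{\epsilon,1/2\}.
\end{equation}
When $\epsilon\in[0,1/3]$, only the constants $\delta_1$ and $\delta_2$ can be improved.
\end{theorem}

The proof in \cite{DHLZ} follows the semidefinite approach of Carlson, Kolla, Li, Mani, Sudakov and Trevisan \cite{CKL2021}, as developed by Glock, Janzer and Sudakov \cite{GJS2023}. It assigns a vector to each vertex, estimates the norms and inner products of these vectors, rounds them by a random hyperplane \cite{GW1995}, and bounds the resulting arcsines. The tightness is read off from the spectrum of a strongly regular graph. The first term of \eqref{eq:DHLZ} can already be derived from \cite[Theorem 1.1]{CKL2021}, and most of the computation in \cite{DHLZ} goes into the second.

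In this paper we dispense with all of these steps. We toss a coin at each vertex and truncate the sum over each neighborhood, and each term of \eqref{eq:DHLZ} then comes from a one-line identity. The argument is most easily written for an arbitrary graph.

\begin{theorem}\label{Main}
Let $G$ be a graph on $n$ vertices. For each vertex $v$, let $s_v\ge0$ satisfy $s_v^2\le d_v$ and $s_vt_v\le d_v^2$. Then
\[
\spl(G)\ge\frac1{256}\sum_{v\in V(G)}s_v+\frac1{512\,n}\sum_{uv\in E(G)}s_us_v.
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Theorem \ref{Main} gives \eqref{eq:DHLZ} at once, with larger constants than those in \cite{DHLZ} (see Section \ref{Applications}).

\item Correcting a random cut according to the neighbors of each vertex is Shearer's idea \cite{She1992}; see also \cite{AKS2005,Has2019}. Truncating random linear forms is a familiar device in quadratic optimization \cite{AN2006,CW2004,FL2006}. Our weights and the summation in Claim \ref{Triangles} follow \cite{DHLZ}, and the centering behind the second term has a vector counterpart in \cite{GJS2023,DHLZ}. Our contribution is the direct second moment analysis.
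\end{itemize}

The examples for tightness are equally simple, and they cover a wider range of $\epsilon$.

\begin{theorem}\label{Tight}
For all $c>0$ and $\epsilon\in[0,1/2]$ there are regular $(c,\epsilon)$-sparse graphs $G$ of arbitrarily large degree with
\[
\spl(G)\le\frac{1+1/c}{4}\sum_{v\in V(G)}d_v^{\epsilon}.
\]
\end{theorem}

Section \ref{Applications} deduces Theorem \ref{DHLZ} and its main consequence. Theorems \ref{Main} and \ref{Tight} are proved from scratch in Section \ref{Proofs}, and Section \ref{SEC:Remarks} returns to the question of tightness.

\medskip
\noindent{\bf Notations}: Graphs are finite and simple. We write $V=V(G)$ and $E=E(G)$, and $N(v)$ is the set of neighbors of $v$. A sum over $uv\in E$ counts each edge once. Isolated vertices contribute $0$ to \eqref{eq:DHLZ}, even when $\tau=0$. For $x\in\mathbb R^V$ and $S\subseteq V$, put
\[
x(S)=\sum_{v\in S}x_v,\qquad \|x\|_\infty=\max_{v\in V}|x_v|,\qquad Q(x)=\sum_{uv\in E}x_ux_v.
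\]

\section{Applications of Theorem \ref{Main}}\label{Applications}

\begin{proof}[\bf Proof of Theorem \ref{DHLZ}]
Let $K=\max\{1,c\}$. Put $s_v=d_v^\tau/K$ if $d_v\ge1$, and $s_v=0$ otherwise. Then $s_v^2\le d_v$ because $\tau\le1/2$, and $s_vt_v\le d_v^2$ because $\tau\le\epsilon$. Theorem \ref{Main} gives \eqref{eq:DHLZ} with $\delta_1=1/(256K)$ and $\delta_2=1/(512K^2)$. The assertion on tightness is contained in Theorem \ref{Tight}.
\end{proof}

The bounds for $H$-free graphs in \cite{DHLZ} are obtained through the following consequence of \eqref{eq:DHLZ}, which we include for completeness.

\begin{corollary}[Deng, Hou, Lin and Zeng \cite{DHLZ}]
Let $G$ be a $(c,\epsilon)$-sparse graph with $m\ge1$ edges, and let $\tau,\delta_1,\delta_2$ be as in Theorem \ref{DHLZ}.
\begin{itemize}
\item[$(\mathrm{i})$] When $G$ is $d$-degenerate, $\spl(G)\ge\delta_1m/d^{1-\tau}$.
\item[$(\mathrm{ii})$] When the average degree of $G$ is $d$, $\spl(G)\ge\delta_2(d/4)^{1+2\tau}$.
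\end{itemize}
\end{corollary}
\begin{proof}[\bf Proof]
For (i), orient $G$ so that every out-degree $d_v^+$ is at most $d$. Then $d_v^\tau\ge d_v^+/d^{1-\tau}$, and we sum over $v$. For (ii), at most $nd/4=m/2$ edges meet a vertex of degree less than $d/4$. Each of the remaining edges, of which there are at least $nd/4$, contributes at least $(d/4)^{2\tau}$ to the second sum in \eqref{eq:DHLZ}.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Tight}}\label{Proofs}
We begin with two standard observations, one for each direction.

\begin{lemma}\label{Cube}
Every $x\in\mathbb R^V$ satisfies $-Q(x)\le2\,\spl(G)\,\|x\|_\infty^2$.
\end{lemma}
\begin{proof}[\bf Proof]
By scaling, it suffices to show that $-Q(x)\le2\,\spl(G)$ for $x\in[-1,1]^V$. Since $Q$ is affine in each coordinate, we can move the coordinates to $\pm1$ one at a time without increasing $Q$. A vector $x\in\{\pm1\}^V$ defines a cut with $\sum_{uv\in E}(1-x_ux_v)/2=|E|/2-Q(x)/2$ edges.
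\end{proof}

\begin{lemma}\label{Cliques}
If the edges of an $n$-vertex graph $G$ can be partitioned into cliques so that each vertex lies in $k$ of them, then $\spl(G)\le kn/4$.
\end{lemma}
\begin{proof}[\bf Proof]
A cut contains at most $q^2/4=\frac12\binom q2+q/4$ edges of a clique of order $q$, and the orders of the cliques add up to $kn$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
Let $a_v=s_v/(4d_v)$, with $a_v=0$ if $v$ is isolated. The hypotheses give
\begin{equation}\label{eq:a}
a_v\le1/4,\qquad a_v^2d_v\le1/16,\qquad a_v^2t_v\le s_v/16.
\end{equation}
Let $f(r)$ be the point of $[-1,1]$ nearest to $r$, so that $f$ is odd, nondecreasing and $1$-Lipschitz. Choose $\xi\in\{\pm1\}^V$ uniformly at random. Then $\E\,\xi(S)^2=|S|$ for all $S\subseteq V$. Define $y\in[-1,1]^V$ by
\[
y_v=f\bigl(a_v\,\xi(N(v))\bigr).
\]

\begin{claim}\label{Linear}
For each $v$ there is $b_v\in[\frac34a_v,a_v]$ such that $\E[y_v\xi_w]$ equals $b_v$ for $w\in N(v)$ and equals $0$ for all other $w$.
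\end{claim}
\begin{proof}
If $w\notin N(v)$, then $\xi_w$ is independent of $y_v$. If $w\in N(v)$, put $R=a_v\,\xi(N(v)\setminus\{w\})$. Then
\[
\E[y_v\xi_w]=\tfrac12\,\E\bigl[f(R+a_v)-f(R-a_v)\bigr],
\]
which does not depend on $w$. The difference in brackets lies in $[0,2a_v]$, and it equals $2a_v$ when $|R|\le1/2$. As $\E R^2\le1/16$, Chebyshev's inequality shows that this happens with probability at least $3/4$.
\end{proof}

\begin{claim}\label{Triangles}
$\E\,Q(y)\le\frac1{16}\sum_{v}s_v$.
\end{claim}
\begin{proof}
Fix an edge $uv$ and let $C=N(u)\cap N(v)$. Define $y_u'$ and $y_v'$ as we defined $y_u$ and $y_v$, but with the signs in $C$ left out of the sums. Then $y_u'$ has mean zero and involves no sign from $N(v)$, so it is independent of $y_v$ and of $y_v'$. The same holds with $u$ and $v$ exchanged. Since $f$ is $1$-Lipschitz, it follows that
\[
\E[y_uy_v]=\E\bigl[(y_u-y_u')(y_v-y_v')\bigr]\le a_ua_v\,\E\,\xi(C)^2\le\tfrac12(a_u^2+a_v^2)\,|C|.
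\]
The sizes $|C|$ add up to $2t_v$ over the edges at $v$. Hence $\E\,Q(y)\le\sum_va_v^2t_v$, and \eqref{eq:a} applies.
\end{proof}

Put $\beta_v=b_vd_v$, so that $\frac3{16}s_v\le\beta_v\le\sqrt n$, and let $\bar\xi=\xi(V)/n$. Then $\E\,\bar\xi^2=1/n$, and $\E[y_v\bar\xi]=\beta_v/n$ by Claim \ref{Linear}. Thus every edge $uv$ satisfies
\begin{align*}
\E\bigl[(\xi_u-y_u)(\xi_v-y_v)\bigr]&=\E[y_uy_v]-b_u-b_v,\\
\E\bigl[(y_u-\bar\xi\beta_u)(y_v-\bar\xi\beta_v)\bigr]&=\E[y_uy_v]-\beta_u\beta_v/n.
\end{align*}
Now apply Lemma \ref{Cube} to $x=\xi-y$ and to $x=y-\bar\xi\beta$. In the first case $\|x\|_\infty\le2$, and in the second $\|x\|_\infty^2\le2+2n\bar\xi^2$. In both cases, therefore, $\E\|x\|_\infty^2\le4$ and $-\E\,Q(x)\le8\,\spl(G)$. Adding these two inequalities and using Claim \ref{Triangles}, we get
\[
16\,\spl(G)\ge\sum_v\beta_v+\frac{Q(\beta)}n-2\,\E\,Q(y)\ge\Bigl(\frac3{16}-\frac2{16}\Bigr)\sum_vs_v+\frac{9}{256\,n}\,Q(s).
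\]
Since $9/256>1/32$, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tight}]
Given a positive integer $\ell$, let $\kappa>0$ be the solution of $c\kappa=(\kappa\ell)^\epsilon$, and let $k=\lceil\kappa\rceil$. Let $G$ be the Hamming graph on $\{0,\ldots,\ell\}^k$, in which two vertices are adjacent when they differ in exactly one coordinate. It is regular of degree $d=k\ell$, and the choice of $k$ gives
\[
d^\epsilon/c\le k\le d^\epsilon/c+1.
\]
Each neighborhood induces $k$ disjoint copies of $K_\ell$, so $t_v\le d^2/k\le cd^{2-\epsilon}$. The axis-parallel lines partition the edges into cliques, with $k$ of them through each vertex. By Lemma \ref{Cliques}, $\spl(G)\le kn/4\le(1+1/c)\,nd^\epsilon/4$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
Deng, Hou, Lin and Zeng \cite{DHLZ} asked whether \eqref{eq:DHLZ} remains tight for $\epsilon>1/3$. Theorem \ref{Tight} says that it does up to $\epsilon=1/2$. For $\epsilon\ge1/2$ we can use the graphs of Alon \cite{A1996}: for infinitely many $n$ there is a triangle-free $d$-regular graph on $n$ vertices with $d=\Theta(n^{2/3})$ and surplus $O(n\sqrt d)$. These graphs are $(c,\epsilon)$-sparse for all $c$ and $\epsilon$. So \eqref{eq:DHLZ} is tight for every $\epsilon\in[0,1]$.

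The examples in \cite{DHLZ} have far fewer vertices than Hamming graphs, and Lemma \ref{Cliques} handles them too, without eigenvalues. For $\epsilon\le1/3$ and a prime $p$, fix $k=\lceil p^{\epsilon/(1-\epsilon)}\rceil$ directions in $\mathbb F_p^2$ and turn every line in these directions into a clique. The degree is $d=k(p-1)$, so $k=\Theta(d^\epsilon)$. Two adjacent points have fewer than $p$ common neighbors on their line and at most $k^2=O(p)$ off it. Hence $t_v=O(dp)=O(d^{2-\epsilon})$, while the surplus is at most $kn/4=O(nd^\epsilon)$.

Theorem \ref{Main} sees only degrees and triangle counts, and we claim no new bound for $K_r$-free graphs. For those, Janzer, Tomon and Yip \cite{JTY2026} recently found a different way to avoid semidefinite programming, through the least eigenvalues of large induced subgraphs, and Yip \cite{Yip2026} used it to obtain surplus at least $m^{0.614-o(1)}$ for every fixed $r$.

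\end{document}
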